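\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{\bf Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\DeclareMathOperator*{\Res}{Res}

\title{Some $p$-adic odd zeta value of weight less than $p$ is irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for every prime $p\geq 5$, at least one of the $p$-adic zeta values $\zeta_p(3)$, $\zeta_p(5)$, \ldots, $\zeta_p(p-2)$ is irrational, and we give a measure for their simultaneous approximation by rationals. For large $p$, an irrational value occurs in weight at most $p-p/\log p$. The earlier bound, due to Lai, Lupu and Sprang, was $p+p/\log p+5$.

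The proof uses a determinant of divided differences of the $p$-adic digamma function.
\end{abstract}

\section*{Introduction}

Ap\'ery \cite{Apery} proved that $\zeta(3)$ is irrational, and Ball and Rivoal \cite{BR} showed that the same holds for infinitely many odd zeta values. Their estimate for the number of irrational values was improved by the elimination method of Fischler, Sprang and Zudilin \cite{FSZ}, and then in \cite{LY} and \cite{FLSZ}. The last of these papers uses the Hankel determinants with which Fauzan \cite{Fauzan} proved the irrationality of $\zeta(5)$. In December 2026 the algebraic independence of all odd zeta values was announced, as part of a formal development by OpenAI; see the accounts in \cite{Xiang} and \cite{Li}. We have not checked that development and do not use it. The statements quoted from it in these accounts are qualitative and concern complex numbers.

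\bigskip

Much less is known in the $p$-adic case. For a prime $p$ and an integer $k\geq2$, put
$$\zeta_p(k)=L_p(k,\omega^{1-k})\in\Q_p,$$
where $L_p$ is the Kubota--Leopoldt $L$-function and $\omega$ is the Teichm\"uller character. We call $k$ the weight. This number vanishes when $k$ is even. When $k$ is odd it is expected to be irrational, but in general it is not even known to be non-zero.

Calegari \cite{Calegari} proved that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational; see also \cite{Beukers}. The value $\zeta_2(5)$ was treated by Calegari, Dimitrov and Tang, and by Lai, Sprang and Zudilin; see \cite{LSZ}. For fixed $p$, analogues of the results of \cite{BR} and \cite{FSZ} were obtained in \cite{Sprang} and \cite{LS}. How far one has to go, for a given $p$, before meeting an irrational value is the subject of the following theorem \cite{LLS}.

\begin{Th}[Lai--Lupu--Sprang] \label{thLLS}
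For every prime $p\geq5$ there is an odd integer $k$ with
$$3\leq k\leq p+\frac{p}{\log p}+5$$
such that $\zeta_p(k)$ is irrational.
\end{Th}

\bigskip

The weights $3\leq k\leq p-2$ form a natural range. In it $\zeta_p(k)$ is a $p$-adic integer, and Kummer's congruence $\zeta_p(k)\equiv B_{p-k}/k \pmod p$ relates these values to the Bernoulli numbers that decide whether $p$ is regular. We show that this range always contains an irrational value, and we do so quantitatively.

\begin{Th} \label{thmain}
Let $p\geq5$ be a prime. Then at least one of the numbers
$$\zeta_p(3),\ \zeta_p(5),\ \ldots,\ \zeta_p(p-2)$$
is irrational. More precisely, if $H$ is sufficiently large in terms of $p$, then
\begin{equation} \label{eqmeasure}
\max_{k=3,5,\ldots,p-2}\ \Big|\zeta_p(k)-\frac{a_k}{q}\Big|_p\ \geq\ H^{-9\log p}
\end{equation}
for all integers $q\neq0$, $a_3,a_5,\ldots,a_{p-2}$ of absolute value at most $H$.

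If $p$ is sufficiently large, then $\zeta_p(k)$ is irrational for some odd $k$ with $3\leq k\leq p-\dfrac{p}{\log p}$.
\end{Th}

This falls well short of what one would like to know. We do not prove the irrationality of any prescribed value for large $p$, nor that of a positive proportion of the values. As a bound on the weight, Theorem~\ref{thmain} improves only the second-order term of Theorem~\ref{thLLS}. For $p=5$ it says that $\zeta_5(3)$ is irrational, and the proof bounds its irrationality exponent by $13.26$. We claim no priority for irrationality at the smallest primes, where modular methods are also available.

\bigskip

The proof replaces the hypergeometric linear forms of \cite{LLS} by a determinant. After a change of basis our matrix is a Hankel matrix, so the strategy is that of Zudilin \cite{Zudilin} and Fauzan \cite{Fauzan}. We obtain non-vanishing from a difference equation that has no rational solution, as is done in \cite[\S 5]{FLSZ} and \cite[Lemma~4.2]{Li}.

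The gain comes from the choice of the matrix and from the estimate of its denominators. We interpolate the $p$-adic digamma function, with high multiplicity, at the integers of an interval centred at the origin. No numerator is inserted to cancel the denominators of the Taylor coefficients. Instead we use the fact that a large prime $\ell$ occurs in only a few terms of each Taylor expansion. The non-integral part of the matrix at $\ell$ then has small rank, and a minor has a much smaller denominator than its entries suggest.

\bigskip

The matrix is defined in \S\ref{secconstr}. We bound the denominators of its minors in \S\ref{secarith} and their $p$-adic size in \S\ref{secpadic}. In \S\ref{secdet} we show that some large minor is non-zero. Theorem~\ref{thmain} is proved in \S\ref{secproof}.

\section{Construction of the matrix} \label{secconstr}

Throughout, $p\geq5$ is a prime, $s$ is an odd integer with $3\leq s\leq p-2$, and $n$ is a large integer. We put
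$$b=\frac{s+1}{2},\qquad N=b(2n+1),\qquad g=\frac{p}{p-1}.$$
We write $v_\ell$ for the $\ell$-adic valuation, and $|\cdot|_p=p^{-v_p(\cdot)}$. Until the last step of \S\ref{secproof}, the prime $p$ is fixed and implied constants depend only on $p$.

We use two standard facts (see \cite[\S 11.3]{Cohen}). The first is that $\zeta_p(k)=0$ for even $k$. The second is that, for $j\geq1$,
\begin{equation} \label{eqlimit}
j\,\zeta_p(j+1)=\lim_{r\to\infty}S_r(j),\qquad\mbox{where}\quad S_r(j)=\frac1{p^r}\sum_{\substack{0<t<p^r\\ p\nmid t}}t^{-j}.
\end{equation}
Consider the power series and the rational function
$$f(z)=\sum_{j\geq1}f_jz^j,\quad f_j=(-1)^{j-1}p^j\zeta_p(j+1),\qquad\quad \rho(z)=\sum_{a=1}^{p-1}\frac1{pz+a}.$$
Up to an additive constant, $f(z)$ is the logarithmic derivative of Morita's gamma function, evaluated at $pz$. The next lemma is classical; we recall its proof.

\begin{Lem} \label{lemf}
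We have $v_p(f_j)\geq j-1-v_p(j)$ for $j\geq 1$, and $f(z+1)-f(z)=\rho(z)$ for $z\in\Z_p$.
\end{Lem}

\begin{proof}
Grouping the integers $t<p^{r+1}$ by their class modulo $p^r$ gives
$$p^{r+1}S_{r+1}(j)\equiv p\cdot p^rS_r(j)\pmod{p^r}.$$
By induction, $v_p(S_r(j))\geq-1$ for all $r\geq1$. This proves the first assertion. It also justifies passing to the limit term by term, so that
$$f(z)=\lim_{r\to\infty}\frac1{p^r}\sum_{\substack{0<t<p^r\\ p\nmid t}}\log_p\Big(1+\frac{pz}{t}\Big)\qquad(z\in\Z_p),$$
where $\log_p$ is the $p$-adic logarithm. The difference of these sums at $z+1$ and at $z$ telescopes to
$$\frac1{p^r}\sum_{a=1}^{p-1}\log_p\Big(1+\frac{p^r}{pz+a}\Big),$$
which tends to $\rho(z)$.
\end{proof}

\bigskip

For $x\in\Z$, let $L_x$ be the set of integers that are prime to $p$ and lie strictly between $0$ and $px$. Let $\bxi=(\xi_3,\xi_5,\ldots,\xi_s)$ be indeterminates, and define power series in $\eps$ by
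\begin{equation} \label{eqphi}
\varphi_x(\eps)=\operatorname{sgn}(x)\sum_{l\in L_x}\frac1{l+p\eps}\ -\sum_{\substack{3\leq k\leq s\\ k\ \mathrm{odd}}}\xi_k\,(p\eps)^{k-1}.
\end{equation}
They satisfy
\begin{equation} \label{eqdiff}
\varphi_{x+1}(\eps)-\varphi_x(\eps)=\rho(x+\eps)\qquad\mbox{for all }x\in\Z.
\end{equation}
Put $\bzeta=(\zeta_p(3),\zeta_p(5),\ldots,\zeta_p(s))$. The values of even weight vanish, including $\zeta_p(s+1)$. Hence Lemma~\ref{lemf} and Eq.~\eqref{eqdiff} give
\begin{equation} \label{eqjets}
\varphi_x(\eps)\equiv f(x+\eps)\pmod{\eps^{2b}}\qquad\mbox{when }\bxi=\bzeta.
\end{equation}

For $x,y\in\Z$, the divided difference
$$\Lambda_{x,y}(\eps,\eta)=\frac{\varphi_x(\eps)-\varphi_y(\eta)}{x-y+\eps-\eta}$$
is a power series in $\eps$ and $\eta$, also when $x=y$. We define an $N\times N$ matrix $M(\bxi)$. Its rows and columns are indexed by the pairs of integers $(x,i)$ with $|x|\leq n$ and $0\leq i<b$. The entry in row $(x,i)$ and column $(y,j)$ is the coefficient of $\eps^i\eta^j$ in $\Lambda_{x,y}$. It has degree at most one in $\bxi$, and it equals
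\begin{equation} \label{eqres}
\sum_{w=-n}^{n}\ \Res_{z=w}\ \frac{\varphi_w(z-w)}{(z-x)^{i+1}(z-y)^{j+1}}.
\end{equation}
Indeed, for $x\neq y$ the two terms in the numerator of $\Lambda_{x,y}$ give the residues at $x$ and at $y$. For $x=y$, both expressions are the coefficient of $\eps^{i+j+1}$ in $\varphi_x$. In particular, $M(\bxi)$ depends on the series $\varphi_x$ only modulo $\eps^{2b}$.

The following two quantities will measure the $p$-adic smallness of the large minors and the size of their denominators, respectively:
\begin{equation} \label{eqab}
\alpha=4b^2g\log p,\qquad\quad \beta=\sum_{k=1}^{b}2(b+1-k)\Big(\frac pk+\frac{k}{p-k}\Big).
\end{equation}

\section{Arithmetic estimates} \label{secarith}

\begin{Lem} \label{lemarith}
There is a positive integer $D_n$, with $\log D_n\leq(\beta+o(1))n^2$ as $n\to\infty$, such that every minor $\Delta$ of $M(\bxi)$ satisfies
$$D_n\Delta\in\Z[1/p][\bxi].$$
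Moreover, the sum of the ordinary absolute values of the coefficients of $\Delta$ is at most $\exp(O(n\log n))$.
\end{Lem}

\begin{proof}
Since $L_x$ has at most $pn$ elements, the coefficients of each entry of $M(\bxi)$ are $O(n)$. As $N=O(n)$, expanding the determinant gives the second assertion. For the first, we consider each prime $\ell\neq p$ separately.

\bigskip

Suppose first that $\ell^2\leq pn$. Let $\ell^e$ be the largest power of $\ell$ not exceeding $pn$. All the integers $l$ in \eqref{eqphi}, and all the non-zero differences $x-y$, have $\ell$-adic valuation at most $e$. Hence the entry in row $(x,i)$ and column $(y,j)$ becomes $\ell$-integral after multiplication by $\ell^{e(i+j+2)}$, which divides $\ell^{2be}$. So these primes together contribute at most
$$\sqrt{pn}\cdot 2bN\log(pn)=o(n^2)$$
to $\log D_n$.

\bigskip

Now suppose that $\ell^2>pn$. Then the integers $l$ and the non-zero differences $x-y$ have valuation at most $1$. In $\Q_\ell[\eps]/(\eps^b)$ consider the lattices
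$$\calO=\bigoplus_{i=0}^{b-1}\Z_\ell\,\eps^i\quad\subset\quad\calL=\bigoplus_{i=0}^{b-1}\Z_\ell\,\frac{\eps^i}{\ell^{\,i+1}}.$$
Call an integer $x\in[-n,n]$ \emph{crowded} if it is congruent modulo $\ell$ to another integer of this interval. This happens exactly when $\ell\leq n+|x|$. Put
$$\calL_x=\calL\quad\mbox{if $x$ is crowded},\qquad\quad
\calL_x=\calO+\sum_{\substack{l\in L_x\\ \ell\mid l}}\Z_\ell\,\frac1{l+p\eps}\quad\mbox{otherwise}.$$
In both cases $\calO\subset\calL_x\subset\calL$, and $\calL_x$ contains $1/(l+p\eps)$ for every $l\in L_x$. Moreover, $\calL_x$ is stable under multiplication by $\eps$. In the second case this follows from
$$\frac{\eps}{l+p\eps}=\frac1p\Big(1-\frac{l}{l+p\eps}\Big).$$

We claim that, modulo $(\eps^b,\eta^b)$,
\begin{equation} \label{eqtensor}
\Lambda_{x,y}\in\Z_\ell[\bxi]\otimes\calL_x\otimes\calL_y ,
\end{equation}
where $\calL_y$ is written in the variable $\eta$. There are three cases.
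\begin{itemize}
\item If $x\not\equiv y\pmod\ell$, then $x-y+\eps-\eta$ is a unit of $\Z_\ell[[\eps,\eta]]$. The claim follows because $\calL_x\otimes\calL_y$ is stable under multiplication by $\eps$ and by $\eta$.
\item If $x=y$, then the polynomial part of \eqref{eqphi} contributes an element of $\Z[\bxi,\eps,\eta]$. The term indexed by $l$ contributes $\pm p\,(l+p\eps)^{-1}(l+p\eta)^{-1}$, which lies in $\calL_x\otimes\calL_x$.
\item If $x\equiv y\pmod \ell$ and $x\neq y$, then $x$ and $y$ are both crowded, and $v_\ell(x-y)=1$. The three series $\ell\varphi_x(\ell\eps)$, $\ell\varphi_y(\ell\eta)$ and $\ell/(x-y+\ell\eps-\ell\eta)$ have coefficients in $\Z_\ell[\bxi]$. Hence so has $\ell^2\Lambda_{x,y}(\ell\eps,\ell\eta)$, which is the claim.
\end{itemize}

Let $B$ be the $N\times N$ matrix whose columns form a basis of $\bigoplus_x\calL_x$, written in terms of the monomials $\eps^i$. By \eqref{eqtensor} we have $M(\bxi)=B\,M'\,{}^t\!B$, where $M'$ has entries in $\Z_\ell[\bxi]$. Write $[\calL_x:\calO]=\ell^{e_x}$. The elementary divisors of $B$ have non-positive valuations, whose sum is $-\sum_xe_x$. So every minor of $B$ has valuation at least $-\sum_xe_x$. By the Cauchy--Binet formula, every coefficient of every minor of $M(\bxi)$ has valuation at least $-2\sum_xe_x$.

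It remains to bound $e_x$. The group $\calL/\calO$ is the direct sum of cyclic groups of orders $\ell^b,\ell^{b-1},\ldots,\ell$. The invariant factors of a subgroup are bounded termwise by these. So a subgroup generated by $r\leq b$ elements has order at most $\ell^{\,b+(b-1)+\cdots+(b+1-r)}$. If $x$ is not crowded, then $\calL_x/\calO$ is generated by at most $p|x|/\ell$ elements. In all cases, therefore,
$$e_x\leq\sum_k(b+1-k),$$
where the sum is over those $k\in\{1,\ldots,b\}$ for which $\ell\leq\max(p|x|/k,\ n+|x|)$.

\bigskip

Let $\vartheta(T)=\sum_{\ell\leq T}\log\ell$. Summing over $\ell$ and using the prime number theorem, we obtain an admissible $D_n$ with
\begin{align*}
\log D_n&\leq\sum_{k=1}^b2(b+1-k)\sum_{x=-n}^n\vartheta\Big(\max\Big(\frac{p|x|}{k},\ n+|x|\Big)\Big)+o(n^2)\\
&=n^2\sum_{k=1}^b2(b+1-k)\cdot2\int_0^1\max\Big(\frac{pt}{k},\ 1+t\Big)\,\mathrm{d}t+o(n^2).
\end{align*}
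Since $k\leq b<p/2$, the two functions under the maximum cross at $t=k/(p-k)<1$. Twice the integral is then $p/k+k/(p-k)$, and Lemma~\ref{lemarith} follows.
\end{proof}

\section{$p$-adic estimates of the minors} \label{secpadic}

\begin{Lem} \label{lempadic}
Let $\xi_3,\xi_5,\ldots,\xi_s\in\Q_p$ satisfy $v_p(\xi_k-\zeta_p(k))\geq2gN$ for all $k$. Then every $m\times m$ minor of $M(\bxi)$ has $p$-adic valuation at least
$$gm^2-O(n\log n).$$
\end{Lem}

\begin{proof}
We begin with $\bxi=\bzeta$. Write $[z]_u=z(z-1)\cdots(z-u+1)$. Each monomial $z^{u'}$ is an integral linear combination of the $[z]_u$ with $u\leq u'$. Hence, in the ring of power series converging on the closed unit polydisc,
$$\frac{f(z)-f(w)}{z-w}=\sum_{u,v\geq0}f_{u+v+1}\,z^uw^v=\sum_{u,v\geq0}\lambda_{u,v}\,[z]_u[w]_v ,$$
where $\lambda_{u,v}$ is a convergent integral linear combination of the $f_{j}$ with $j> u+v$. By Lemma~\ref{lemf},
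\begin{equation} \label{eqlambda}
v_p(\lambda_{u,v})\geq u+v-O\big(\log(u+2)+\log(v+2)\big).
\end{equation}
Let $J_{(x,i),u}$ be the coefficient of $\eps^i$ in $[x+\eps]_u$. We have
$$\frac{[x+\eps]_u}{u!}=\sum_{r=0}^u\binom{x}{u-r}\binom{\eps}{r},\qquad\quad
\binom{\eps}{r}=(-1)^{r-1}\,\frac{\eps}{r}\,\prod_{j=1}^{r-1}\Big(1-\frac{\eps}{j}\Big)\quad\mbox{for }r\geq1.$$
So the denominator of $J_{(x,i),u}/u!$ divides $\operatorname{lcm}(1,\ldots,u)^i$. Since $i<b$, this gives
\begin{equation} \label{eqJ}
v_p(J_{(x,i),u})\geq\frac{u}{p-1}-O\big(\log(u+2)\big),
\end{equation}
uniformly in $x$.

By \eqref{eqjets} we have $M(\bzeta)=J\,(\lambda_{u,v})\,{}^t\!J$. We truncate the sums over $u$ and $v$, apply the Cauchy--Binet formula, and pass to the limit. Each product that occurs in an $m\times m$ minor involves $m$ distinct indices $u$ and $m$ distinct indices $v$. By \eqref{eqlambda} and \eqref{eqJ}, an index $u$ contributes at least $gu-c\log(u+2)$ to the valuation, for some $c$ depending only on $p$. The same holds for an index $v$. This function of $u$ is increasing beyond a point that depends only on $p$. So the minor has valuation at least
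$$2g\,\big(0+1+\cdots+(m-1)\big)-O\big(m\log(m+2)\big)\geq gm^2-O(n\log n).$$

\bigskip

In general, write $M(\bxi)=M(\bzeta)+E$. In an entry of $E$, the only denominators are bounded powers of a difference $x-y$. So the entry has valuation at least $2gN-O(\log n)$. An $m\times m$ minor of $M(\bxi)$ is a signed sum of products of a $j\times j$ minor of $M(\bzeta)$ and an $(m-j)\times(m-j)$ minor of $E$, with $0\leq j\leq m$. The lemma now follows from the inequality $gj^2+2gN(m-j)\geq gm^2$.
\end{proof}

\section{A non-vanishing determinant} \label{secdet}

The next lemma uses only the difference equation \eqref{eqdiff}, so it holds uniformly in $\bxi$. This uniformity is what yields a measure of approximation.

\begin{Lem} \label{lemrank}
For all $\xi_3,\xi_5,\ldots,\xi_s\in\Q$, the matrix $M(\bxi)$ has rank at least $N-2p$.
\end{Lem}

\begin{proof}
Let $\Pi(z)=\prod_{x=-n}^n(z-x)^b$, which has degree $N$. The functions $(z-x)^{-i-1}$, for $|x|\leq n$ and $0\leq i<b$, form a basis of the space of fractions $Q/\Pi$ with $\deg Q<N$. By \eqref{eqres}, the kernel of $M(\bxi)$ is therefore isomorphic to the space $K$ of polynomials $Q\in\Q[z]$ of degree less than $N$ such that
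\begin{equation} \label{eqkernel}
\sum_{x=-n}^n\ \Res_{z=x}\ \frac{\varphi_x(z-x)\,Q(z)\,z^j}{\Pi(z)^2}=0\qquad\mbox{for }0\leq j<N.
\end{equation}
For $Q\in K$, let $P$ be the unique polynomial of degree less than $2N$ such that
\begin{equation} \label{eqPQ}
P(z)\equiv Q(z)\,\varphi_x(z-x)\pmod{(z-x)^{2b}}\qquad\mbox{for }-n\leq x\leq n.
\end{equation}
It depends linearly on $Q$. By the residue theorem, \eqref{eqkernel} says that $P/\Pi^2=O(z^{-N-1})$ at infinity. Thus $\deg P<N$.

Suppose that $\dim K>2p$. Imposing $2p$ linear conditions, we find a non-zero $Q\in K$ for which both $P$ and $Q$ have degree less than $N-p$. Then
$$C(z)=\Big(P(z+1)Q(z)-P(z)Q(z+1)-\rho(z)Q(z)Q(z+1)\Big)\prod_{a=1}^{p-1}(pz+a)$$
is a polynomial of degree at most $2N-p-3$. By \eqref{eqdiff} and \eqref{eqPQ}, it vanishes to order at least $2b$ at each of the points $-n,\ldots,n-1$. This gives $4bn=2N-2b>2N-p$ zeros, so $C=0$. Consequently $R=P/Q$ satisfies
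$$R(z+1)-R(z)=\rho(z).$$
Now add up the residues at all the points of $-\frac1p+\Z$. The left-hand side gives $0$, and the right-hand side gives $1/p$. This contradiction shows that $\dim K\leq2p$.
\end{proof}

\section{Irrationality in weight less than $p$} \label{secproof}

We first combine the three estimates. Recall that $\alpha$ and $\beta$ are defined in \eqref{eqab}.

\begin{Lem} \label{lemcrit}
Assume that $\alpha>\beta$, and let $\mu>2\alpha/(\alpha-\beta)$. If $H$ is sufficiently large in terms of $p$ and $\mu$, then
$$\max_{k=3,5,\ldots,s}\ \Big|\zeta_p(k)-\frac{a_k}{q}\Big|_p\geq H^{-\mu}$$
for all integers $q\neq0$, $a_3,a_5,\ldots,a_s$ of absolute value at most $H$. In particular, one of $\zeta_p(3),\zeta_p(5),\ldots,\zeta_p(s)$ is irrational.
\end{Lem}

\begin{proof}
Suppose that the inequality fails for arbitrarily large $H$. For such an $H$, put $\xi_k=a_k/q$, and let $n$ be the largest integer with $2gN\log p\leq\mu\log H$. As $H\to\infty$ we have $n\to\infty$ and
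$$N\log H=\Big(\frac{2\alpha}{\mu}+o(1)\Big)n^2.$$
By Lemma~\ref{lemrank}, the matrix $M(\bxi)$ has a non-zero minor $\Delta$ of size $m=N-2p$. It is the value at $\bxi$ of a polynomial of degree at most $m$. By Lemma~\ref{lemarith}, the number $X=D_n\,q^m\Delta$ is a non-zero element of $\Z[1/p]$, and
$$\log|X|\leq\Big(\beta+\frac{2\alpha}{\mu}+o(1)\Big)n^2.$$
The choice of $n$ allows us to apply Lemma~\ref{lempadic}, which gives
$$\log|X|_p\leq\log|\Delta|_p\leq-gm^2\log p+O(n\log n)=(-\alpha+o(1))n^2.$$
Every non-zero $X\in\Z[1/p]$ satisfies $|X|\,|X|_p\geq1$. Hence $\beta+2\alpha/\mu\geq\alpha$, contrary to the choice of $\mu$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thmain}]
Put $h_b=1+\frac12+\cdots+\frac1b$, so that
\begin{equation} \label{eqbeta}
\beta=2p\big((b+1)h_b-b\big)+\sum_{k=1}^b\frac{2k(b+1-k)}{p-k}.
\end{equation}

We first take $s=p-2$. Then $p=2b+1$ and $\alpha=p(p-1)\log p$. By Lemma~\ref{lemcrit}, inequality \eqref{eqmeasure} will follow once we know that
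\begin{equation} \label{eqgoal}
9(\alpha-\beta)>2p(p-1).
\end{equation}
For $p=5$ we have $\alpha=20\log5>32.18$ and $\beta=82/3$, so \eqref{eqgoal} holds.

Let $p\geq7$. The sequence $h_b-\log(2b+1)$ is decreasing, and its value at $b=2$ is less than $-\frac1{10}$. So $h_b<\log p-\frac1{10}$. Since $2(b+1-k)\leq p-k$, the sum in \eqref{eqbeta} is at most $b(b+1)/2<p^2/8$. Therefore
$$\alpha-\beta>p(p-1)\log p-p(p+1)\Big(\log p-\frac1{10}\Big)+p(p-1)-\frac{p^2}{8}
=p\,\big(0.975\,p-0.9-2\log p\big).$$
So \eqref{eqgoal} follows from the inequality $6.775\,p-6.1-18\log p>0$. This holds at $p=7$, and its left-hand side is increasing for $p\geq7$. We have proved \eqref{eqmeasure}, and with it the first assertion of the theorem.

\bigskip

Finally, let $p\to\infty$, and let $s$ be the largest odd integer not exceeding $p-p/\log p$. Then $2b=p-p/\log p+O(1)$, with an absolute implied constant, and
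$$\frac{\alpha}{2bp}=\frac{2b\log p}{p-1}=\log p-1+o(1).$$
We have $h_b=\log p-\log2+\gamma+o(1)$, where $\gamma$ is Euler's constant. The sum in \eqref{eqbeta}, divided by $2bp$, tends to
$$\int_0^{1/2}\frac{t(1-2t)}{1-t}\,\mathrm{d}t=\frac34-\log2.$$
Hence
$$\frac{\beta}{2bp}=\log p-\Big(2\log2+\frac14-\gamma\Big)+o(1).$$
Since $2\log2+\frac14-\gamma=1.059\ldots>1$, we have $\alpha>\beta$ for all large $p$. Lemma~\ref{lemcrit} now gives the last assertion of Theorem~\ref{thmain}.
\end{proof}

\begin{Rem}
For a given prime, Lemma~\ref{lemcrit} can be applied directly. For $(p,s)=(5,3)$, $(7,5)$, $(11,7)$ and $(13,7)$ one finds $\alpha>\beta$. The corresponding values of $2\alpha/(\alpha-\beta)$ are less than $13.26$, $9.7$, $14.8$ and $50$, respectively. For example, one of $\zeta_{13}(3)$, $\zeta_{13}(5)$, $\zeta_{13}(7)$ is irrational.
\end{Rem}

\end{document}
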